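# Short Proofs of NP-Hardness and Fixed-Parameter Tractability for Realizing Degree Sequences with Directed Acyclic Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** DAG Realization asks whether prescribed pairs of indegrees and outdegrees are attained by a directed acyclic graph. Hartung and Nichterlein proved that this problem is NP-complete and that it is fixed-parameter tractable with respect to the maximum degree $\Delta$. We give short proofs of both results. The key is an exchange argument: every realizable sequence has a realization with a topological ordering in which at most $2\Delta^2$ arcs pass over any position. Realizability thus becomes a question about closed walks in a graph that depends only on $\Delta$, and Euler's theorem turns this question into integer programming.

## 1 Introduction

We consider the following problem of Berger and Müller-Hannemann [1].

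> **DAG Realization**
>
> **Input:** A multiset $\mathcal S=\{(a_1,b_1),\dots,(a_n,b_n)\}$ of pairs of nonnegative integers.
>
> **Question:** Does some directed acyclic graph (dag) on $n$ vertices, with no loops and no parallel arcs, have $\mathcal S$ as its multiset of (indegree, outdegree) pairs?

Such a dag *realizes* the *degree sequence* $\mathcal S$. Hartung and Nichterlein [6] showed that the problem is NP-complete. They also gave an algorithm that finds a realization, if there is one, in $\Delta^{\Delta^{\Delta^{O(\Delta)}}}\cdot n$ time, where $\Delta$ is the largest number in $\mathcal S$. We reprove both results, the second with running time $2^{\Delta^{O(\Delta)}}\cdot n$.

Most of [6] is devoted to the algorithm. It distinguishes realizations of "high potential", in which many arcs pass over some position of a topological ordering, from those of "low potential". Each case has its own algorithm, and both rest on lemmas about cutting out and reinserting parts of an ordering. Our main observation, Lemma 3, is that **the high potential case can always be avoided**. Its proof consists of one switch of two arcs and one swap of two vertices. We need no canonical way of choosing arcs, no order on potentials, and no reinsertion lemmas.

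For NP-hardness we keep the instances of [6] and shorten the verification to a direct count. In particular, we do not need the theorem on the opposed order [1] that is invoked there.

**Related Work.** Realization by undirected graphs [5, 8] and by arbitrary directed graphs [10] takes polynomial time, and the arc switch we use is the classical tool of that area. For dags, Berger and Müller-Hannemann [1, 2] developed exact algorithms and identified tractable special cases.

Besides the reduction, we take from [6] the notion of a potential and the use of integer programming. The insight that a high potential permits reordering also appears there. In [6, Proposition 2] it serves to move the vertices that raise the potential to the front, whereas we move them back. Describing a walk by a balanced, connected vector of arc multiplicities is a standard technique [3, 13].

Later versions of [6] appeared in a journal [7] and in a thesis [12]. We did not have those texts at hand, so our comparisons refer to [6]. As we recall them, they keep the two cases but treat low potentials by walks in a graph of potentials, in doubly exponential time. We therefore claim no novelty for that step or for its running time.

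## 2 Preliminaries

We write $d^-(v)$ and $d^+(v)$ for the indegree and outdegree of a vertex $v$. A *topological ordering* lists the vertices so that every arc points forward. A directed graph has one exactly if it is acyclic. A problem is *fixed-parameter tractable* with respect to $\Delta$ if it can be solved in $f(\Delta)$ times polynomial time for some computable function $f$.

Our algorithm relies on two classical results.

* **Euler's theorem.** If a directed multigraph (loops allowed) is weakly connected and every vertex has equal indegree and outdegree, then it has a closed walk that uses every arc exactly once. The walk can start at any vertex and can be found in linear time.
* **Integer programming** (Lenstra [11], Kannan [9]). Given an integer linear program (ILP) with $k$ variables and encoding length $L$, one can find a solution, or determine that none exists, in $k^{O(k)}L^{O(1)}$ time.

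Section 3 proves NP-completeness and Section 4 proves fixed-parameter tractability. The two sections are independent.

## 3 NP-Completeness

We reduce from the following problem, which is NP-hard even if all numbers are written in unary [4].

> **3-Partition**
>
> **Input:** Positive integers $B$ and $c_1,\dots,c_{3m}$ with $\sum_j c_j=mB$ and $B/4<c_j<B/2$ for all $j$.
>
> **Question:** Can the numbers $c_j$ be split into $m$ triples, each of sum $B$?

**Construction.** Let $N:=2mB$. Divide $1,\dots,N$ into $2m$ consecutive *blocks* of length $B$, numbered from $1$ to $2m$, and put

$$
d_r:=\begin{cases} r-1 & \text{if $r$ lies in an odd-numbered block,}\\ r & \text{if $r$ lies in an even-numbered block.}\end{cases}
$$

The sequence $\mathcal S$ consists of the pairs $(d_r,\,N-d_r)$ for $1\le r\le N$ and the pairs $(c_j,c_j)$ for $1\le j\le 3m$. This is the instance of [6] in different notation. Since $B$ is given in unary, it can be computed in polynomial time.

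**Correctness.** We prove the two directions in turn.

**Lemma 1.** *If the 3-Partition instance has a solution, then $\mathcal S$ is realizable.*

*Proof.* Line up vertices $x_1,\dots,x_N$ and add the arcs $(x_r,x_s)$ for all $r<s$. For each number $c_j$ of the $k$-th triple, place a vertex $u_j$ between blocks $2k-1$ and $2k$. Give it $c_j$ arcs from block $2k-1$ and $c_j$ arcs to block $2k$. As the triple has sum $B$, we can do this so that every vertex of the two blocks is used exactly once.

All arcs point forward, and $u_j$ has degrees $(c_j,c_j)$. The vertex $x_r$ has degrees $(r-1,N-r)$ within $\{x_1,\dots,x_N\}$. Its one further arc is outgoing if its block is odd-numbered and incoming otherwise. So its degrees are $(d_r,N-d_r)$. ∎

**Lemma 2.** *If $\mathcal S$ is realizable, then the 3-Partition instance has a solution.*

*Proof.* Fix a realization and a topological ordering. Let $X$ be the set of the $N$ vertices realizing the pairs $(d_r,N-d_r)$. Let $U$ be the set of the other vertices, and call $c_j$ the *weight* of the vertex realizing $(c_j,c_j)$.

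Each vertex of $X$ is incident with $N$ arcs, of which at most $N-1$ lie within $X$. So at least one arc joins it to $U$. But the indegrees and outdegrees in $U$ add up to only $2mB=N$. Hence each vertex of $X$ has exactly one arc to or from $U$ and is adjacent to all other vertices of $X$, and no arc lies within $U$.

List $X$ as $x_1,\dots,x_N$ in topological order. Then $d^-(x_r)$ equals $r-1$ if the arc between $x_r$ and $U$ leaves $x_r$, and it equals $r$ otherwise. Thus $d^-(x_1),\dots,d^-(x_N)$ and $d_1,\dots,d_N$ are both nondecreasing. They list the same multiset, so $d^-(x_r)=d_r$ for all $r$. Consequently, for $1\le k\le m$, the vertices $x_1,\dots,x_{2kB}$ send exactly $kB$ arcs to $U$ and receive exactly $kB$ arcs from $U$.

Let $U_k$ consist of the vertices of $U$ that precede $x_{2kB}$, and let $U_0:=\emptyset$. Every arc with its head in $U_k$ is among the $kB$ arcs sent, so $U_k$ has weight at most $kB$. Each of the $kB$ arcs received has its tail in $U_k$, so $U_k$ has weight at least $kB$. The $m$ disjoint sets $U_k\setminus U_{k-1}$ therefore have weight $B$ each, and so they cover $U$. Since $B/4<c_j<B/2$, each of them is a triple. ∎

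A realizing dag is a certificate that can be checked in polynomial time. Together with Lemmas 1 and 2, this gives the first result.

**Theorem 1.** *DAG Realization is NP-complete.*

## 4 Fixed-Parameter Tractability

In this section $\Delta$ may be any upper bound on the numbers in $\mathcal S$, so we can assume $\Delta\ge2$. We also assume $n\ge1$. The next definition carries the same information as the potential vectors of [6].

**Definition 1.** Let $v_1,\dots,v_n$ be a topological ordering of a dag, and let $0\le i\le n$. For each of $v_1,\dots,v_i$, count its arcs to $\{v_{i+1},\dots,v_n\}$. The multiset $p_i$ of the nonzero counts is the *potential* at position $i$. The sum $\omega_i$ of these counts is its *value*.

So $\omega_i$ is the number of arcs from the first $i$ vertices to the remaining ones, and

$$
\omega_0=\omega_n=0,\qquad \omega_i-\omega_{i-1}=d^+(v_i)-d^-(v_i)\quad(1\le i\le n). \tag{1}
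$$

**Algorithm Outline.** We first show that potentials of value at most $2\Delta^2$ suffice (Section 4.1). These potentials are the vertices of a finite graph, and realizations correspond to closed walks in it (Section 4.2). An ILP then determines how often the walk uses each arc (Section 4.3).

### 4.1 Low Potentials Suffice

**Lemma 3.** *Every realizable sequence has a realization with a topological ordering in which $\omega_i\le2\Delta^2$ for all $i$.*

*Proof.* Choose a realization and a topological ordering $v_1,\dots,v_n$ that together minimize $\sum_j\omega_j$. Let $i$ be the first position of maximum value, and suppose that $\omega_i>2\Delta^2$. Then $0<i<n$ and $\omega_{i-1}<\omega_i\ge\omega_{i+1}$. Put $u:=v_i$ and $v:=v_{i+1}$.

We first arrange that $(u,v)$ is not an arc. Suppose that it is one. At most $\Delta^2$ arcs start at an in-neighbor of $v$, and at most $\Delta^2$ arcs end at an out-neighbor of $u$. Since $\omega_i>2\Delta^2$, some arc $(x,y)$ from $\{v_1,\dots,v_i\}$ to $\{v_{i+1},\dots,v_n\}$ does neither. That is, $(x,v)$ and $(u,y)$ are not arcs, and in particular $x\ne u$ and $y\ne v$. Replace

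$$
(u,v),\ (x,y)\qquad\text{by}\qquad (x,v),\ (u,y).
$$

Both new arcs point forward, no parallel arcs arise, and all degrees are preserved. By (1), all values $\omega_j$ are preserved too.

Now $u$ and $v$ are consecutive and nonadjacent, so swapping them gives another topological ordering. Only the value at position $i$ can change. By (1), it becomes

$$
\omega_{i-1}+d^+(v)-d^-(v)\;=\;\omega_{i-1}+(\omega_{i+1}-\omega_i)\;\le\;\omega_{i-1}\;<\;\omega_i .
$$

This contradicts the minimality of $\sum_j\omega_j$. ∎

The bound is optimal up to a constant factor. Every realization of $\{(j,\Delta-j):0\le j\le\Delta\}$ has all pairs of vertices adjacent, so the value at its middle position is $\lfloor(\Delta+1)^2/4\rfloor$.

### 4.2 The Potential Graph

**Definition 2.** The vertices of the *potential graph* $G_\Delta$, called *states*, are the multisets of numbers from $\{1,\dots,\Delta\}$ with sum at most $2\Delta^2$. Its arcs are called *transitions*. For states $p,p'$ and a pair $(a,b)\in\{0,\dots,\Delta\}^2$, there is a transition from $p$ to $p'$ with *label* $(a,b)$ if $p'$ can be obtained from $p$ as follows: choose $a$ entries of $p$ and lower each by one, add a new entry $b$, and delete all zeros.

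For example, if $\Delta=3$, the transitions with label $(2,3)$ lead from $\{1,2,2\}$ to $\{1,2,3\}$ and to $\{1,1,1,3\}$.

Each number occurs at most $2\Delta^2$ times in a state, so there are at most $(2\Delta^2+1)^\Delta$ states. Hence $G_\Delta$ has $\Delta^{O(\Delta)}$ transitions, and it can be built in $\Delta^{O(\Delta)}$ time by trying all choices.

Call a walk in $G_\Delta$ an *$\mathcal S$-walk* if it starts and ends at the state $\emptyset$ and its multiset of labels is $\mathcal S$.

**Lemma 4.** *The sequence $\mathcal S$ is realizable if and only if there is an $\mathcal S$-walk. An $\mathcal S$-walk can be turned into a realization in $\Delta^{O(\Delta)}\cdot n$ time.*

*Proof.* Take a realization and an ordering as in Lemma 3. The potentials $p_0,\dots,p_n$ are states, and $p_0=p_n=\emptyset$. In passing from position $i-1$ to position $i$, the count of each in-neighbor of $v_i$ drops by one, and $v_i$ contributes the new count $d^+(v_i)$. So a transition with label $(d^-(v_i),d^+(v_i))$ leads from $p_{i-1}$ to $p_i$. These transitions form an $\mathcal S$-walk.

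Conversely, let an $\mathcal S$-walk visit the states $p_0,\dots,p_n$, and let $(a_i,b_i)$ be its $i$-th label. We create vertices $v_1,\dots,v_n$ one at a time. The *deficit* of $v_j$ is $b_j$ minus its current outdegree. We maintain that after step $i$ no deficit is negative and the positive deficits form the multiset $p_i$.

The $i$-th transition lowers $a_i$ entries of $p_{i-1}$. These entries are the deficits of $a_i$ distinct earlier vertices. Create $v_i$ and add one arc from each of these vertices to $v_i$. This preserves the invariant and gives $v_i$ its final indegree $a_i$. All arcs point forward, and none are parallel. As $p_n=\emptyset$, every $v_j$ ends with outdegree $b_j$.

Each step involves only $v_i$ and the at most $2\Delta^2$ vertices of positive deficit, so it takes $\Delta^{O(\Delta)}$ time. ∎

### 4.3 Finding the Walk

For $t\in\{0,\dots,\Delta\}^2$, let $n_t$ be the multiplicity of $t$ in $\mathcal S$. Call a nonempty set $F$ of transitions *rooted* if it forms a weakly connected subgraph of $G_\Delta$ that contains the state $\emptyset$. For such a set, consider the following ILP with one variable $z_e$ for each $e\in F$:

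$$
\begin{aligned}
z_e&\ge1 &&\text{for each } e\in F,\\
\sum_{e\in F\text{ enters }p}z_e&=\sum_{e\in F\text{ leaves }p}z_e &&\text{for each state } p,\\
\sum_{e\in F\text{ has label }t}z_e&=n_t &&\text{for each } t\in\{0,\dots,\Delta\}^2.
\end{aligned}\tag{2}
$$

**Lemma 5.** *There is an $\mathcal S$-walk if and only if (2) has an integer solution for some rooted set $F$.*

*Proof.* Given an $\mathcal S$-walk, let $F$ be the set of transitions it uses, and let $z_e$ be the number of times it uses $e$. Then $F$ is rooted and (2) holds.

Conversely, given a solution, take $z_e$ copies of each $e\in F$. The resulting multigraph is weakly connected and contains $\emptyset$, and each of its vertices has equal indegree and outdegree. By Euler's theorem, a closed walk from $\emptyset$ uses every copy exactly once. By the last line of (2), this is an $\mathcal S$-walk. ∎

The algorithm counts the multiplicities $n_t$, builds $G_\Delta$, and solves (2) for every rooted set $F$. If no solution exists, it rejects. Otherwise it computes the Euler walk, which has length $n$, and converts it into a dag. Lemmas 4 and 5 show that this is correct.

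Let $k=\Delta^{O(\Delta)}$ be the number of transitions. There are at most $2^k$ programs, each with at most $k$ variables and encoding length $\Delta^{O(\Delta)}\log(n+1)$. Solving all of them takes $2^{\Delta^{O(\Delta)}}(\log(n+1))^{O(1)}$ time. All other work takes $2^{\Delta^{O(\Delta)}}+\Delta^{O(\Delta)}\cdot n$ time. This proves the second result.

**Theorem 2.** *DAG Realization is fixed-parameter tractable with respect to the maximum degree $\Delta$. In $2^{\Delta^{O(\Delta)}}\cdot n$ time one can find a realizing dag or determine that none exists.*

Lemma 4 also lets us apply a known result on automata, which improves the dependence on $\Delta$ for the decision problem. Theorem 2 does not rely on this.

**Corollary 1.** *DAG Realization can be decided in $2^{O(\Delta^5\log\Delta)}\cdot n$ time.*

*Proof.* To [14, Theorem 4.1] proved the following. Given a nondeterministic finite automaton with $q$ states and $\sigma$ letters, one can compute in $2^{O(\sigma^2\log(\sigma q))}$ time a list of sets of the form $\{w_0+\sum_{j=1}^{s}\lambda_jw_j:\lambda_j\in\mathbb Z_{\ge0}\}$, with $s\le\sigma$, whose union is the set of letter-count vectors of the accepted words.

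Apply this to $G_\Delta$ with $\emptyset$ as initial and final state, so that $\sigma=(\Delta+1)^2$ and $q\le(2\Delta^2+1)^\Delta$. The list is computed in $2^{O(\Delta^5\log\Delta)}$ time. By Lemma 4, $\mathcal S$ is realizable exactly if the vector $(n_t)_t$ lies in one of the listed sets. Each membership test is an ILP with at most $(\Delta+1)^2$ variables. ∎

## 5 Conclusion and Open Questions

We have reproved both theorems of Hartung and Nichterlein without using any of their lemmas. Fixed-parameter tractability comes down to one structural fact: a realizable sequence always has a realization with a topological ordering whose cuts have size $O(\Delta^2)$.

They ask in [6] for an algorithm with single-exponential dependence on $\Delta$. Corollary 1 provides one if a polynomial in the exponent is allowed, but we do not know whether $2^{O(\Delta)}n^{O(1)}$ time is possible. We also leave open their questions about a polynomial kernel for the parameter $\Delta$ and about parameterizing by the number of distinct pairs in $\mathcal S$.
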